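\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}
\def\hS{\mathbb{S}}\def\hH{\mathbb{H}}\def\hK{\mathbb{K}}\def\hM{\mathbb{M}}
\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cT{\mathcal{T}}
\def\1{\mathbf{1}}\def\e{\varepsilon}
\def\ol{\overline}\def\ul{\underline}\def\wt{\widetilde}\def\wh{\widehat}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{\bf Doubly Reflected BSDEs with Integrable Parameters:\\
A Criterion for Wellposedness and the Optimal Modulus of Continuity}
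\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be a continuous generator that is subquadratic in $z$, locally in $y$. We show that doubly reflected BSDEs with generator $g$, integrable parameters and continuous obstacles are well posed if and only if the $g$-evaluation is well defined on $L^1$. No Lipschitz, monotonicity or sublinear growth condition is imposed. The related Dynkin game then has a saddle point, even if no semimartingale lies between the obstacles. The criterion fails under quadratic growth with an arbitrarily small constant, and we find the condition that has to be added in that case. Under the hypotheses of Bayraktar and Yao we also determine the optimal modulus of continuity of the solution map.
\end{abstract}

\section{Introduction}

This paper concerns the doubly reflected backward stochastic differential equation
\begin{equation}\label{DR}
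\left\{\begin{aligned}
&Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\,ds+K_T-K_t-J_T+J_t-\int_t^T Z_s\,dB_s,\quad t\in[0,T],\\
&L\le Y\le U,\qquad \int_0^T\1_{\{Y_t>L_t\}}\,dK_t=\int_0^T\1_{\{Y_t<U_t\}}\,dJ_t=0,
\end{aligned}\right.
\end{equation}
with parameters $(\xi,L,U)$ that are only integrable. Bayraktar and Yao \cite[Theorem 2.1]{BY} proved that \eqref{DR} has a unique solution of class (D) if the obstacles are continuous, $L<U$, and $\sup L^+$, $\sup U^-$ are integrable. They also identified $Y$ with the value of a Dynkin game under the $g$-evaluation and exhibited a saddle point. Their generator is monotone with linear growth in $y$, and Lipschitz with growth of order $\alpha<1$ in $z$. We ask which generators have these properties, and how the solution depends on the parameters.

Nonlinear BSDEs go back to Pardoux and Peng \cite{PP}, and equations with two obstacles to Cvitani\'c and Karatzas \cite{CK}. Hamad\`ene and Hassani \cite{HH} treated separated obstacles by means of local solutions. The $L^1$ theory began with Briand et al.\ \cite{BDHPS} and was extended to two obstacles by Klimsiak \cite{K13}.

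After \cite{BY}, Fan \cite{Fan} allowed a one-sided Osgood condition in $y$ and uniform continuity in $z$, under a condition of Mokobodzki type. Klimsiak and Rzymowski removed the growth restriction in $y$. They treated optional obstacles that enclose a semimartingale \cite{KR1} and, following \cite{K21}, c\`adl\`ag obstacles that need not do so \cite{KR2}. The uniqueness and game results of these papers for $L^1$ data all keep a monotonicity condition in $y$ and growth of order $\alpha<1$ in $z$. Without reflection, Fan, Hu and Tang \cite{FHT} reached iterated-logarithmically sublinear growth. As for stability in $L^1$, the best modulus we know of is that of \cite{KR3}, for non-reflected and possibly multidimensional equations. It is of H\"older type, with exponent $\alpha q(1-q)$ for $q\in(\alpha,1)$.

The theorem of \cite{BY} can be stated only if the $g$-evaluation exists, that is, if the non-reflected equation is uniquely solvable for every stopping time and every integrable terminal value. We prove that for continuous subquadratic generators nothing more is needed (Theorem \ref{main}). For generators of quadratic growth this is false (Theorem \ref{counter}). There the exact additional requirement is a uniform integrability property of the $g$-evaluation. Finally, under the hypotheses of \cite{BY}, we show that the solution map has modulus of continuity
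\begin{equation}\label{mod}
w(\delta):=\delta\exp\Big(\kappa\sqrt{\tfrac{2T}{1-\alpha}\ln\tfrac1\delta}\,\Big),\qquad\delta\in(0,1),
\end{equation}
where $\kappa$ is the Lipschitz constant in $z$, and that $w$ is optimal up to a constant factor (Theorem \ref{stab}).

Without structural conditions on $g$ there are no global a priori estimates and no linearization. Our substitute is a uniform boundedness principle for $g$-evaluations, proved by a gliding hump argument. Its difficulty is that the humps have different terminal times, while a path can be stopped only once. We therefore replace each terminal payment by a large payment on a rare event that is revealed very quickly. A subquadratic generator values such a lottery at a fixed fraction of its mean or more, so infinitely many humps fit into one equation. A quadratic generator may give the lottery almost no value, and this produces the counterexample.

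Several tools are borrowed. We use the existence theorem of Essaky and Hassani \cite{EH}, and their device \cite{EH0} of solving a BSDE between obstacles that turn out to be inactive. Monotone limits are handled by Kobylanski's method \cite{Kob}, localized as in \cite{BH}. The treatment of touching obstacles adapts a hitting time argument of \cite{HH,BY}. Jia and Yu \cite{JY} earlier derived stability from uniqueness alone, for square-integrable BSDEs of linear growth. The exponential factor in \eqref{mod} has the same Gaussian origin as the integrability condition of Hu and Tang \cite{HT}.

Section \ref{s2} states the main results. Section \ref{s3} collects facts on BSDEs with continuous generators, and Section \ref{s4} develops the $g$-evaluation. The proofs are in Section \ref{s5}, apart from one technical lemma proved in the Appendix.

\subsection{Notation and Definitions}

Let $B=(B^1,\dots,B^d)$ be a Brownian motion with augmented filtration $(\cF_t)$, and fix $T\in(0,\infty)$. We write $\cT$ for the stopping times with values in $[0,T]$, and $\cT_{\nu,\tau}$ for those between $\nu$ and $\tau$. An increasing sequence in $\cT$ is \emph{stationary} if a.s.\ it equals $T$ from some index on. We use the following spaces:
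\begin{itemize}
\item $\hS^0$, the real continuous adapted processes, and $\hK^0$, the increasing ones that start from $0$;
\item $\hH^{2,0}$, the $\R^d$-valued predictable processes $Z$ with $\int_0^T|Z_t|^2dt<\infty$ a.s.;
\item $\hM^+$, the (continuous) martingales $X_t=\E[\zeta|\cF_t]$ with $0\le\zeta\in L^1(\cF_T)$.
\end{itemize}
A process $Y$ is of class (D) if $\{Y_\tau\}_{\tau\in\cT}$ is uniformly integrable, and $\|Y\|_D:=\sup_{\tau\in\cT}\E|Y_\tau|$. If $Y$ is optional and of class (D), then $|Y|\le X$ for some $X\in\hM^+$: take the martingale part of the Snell envelope of $|Y|$ \cite[Appendix I]{DM}.

A \emph{generator} is a real function $g(t,\omega,y,z)$ that is progressively measurable in $(t,\omega)$ and continuous in $(y,z)\in\R\times\R^d$. For $r,c>0$ put
\[
a_t(r,c):=\sup\big\{|g(t,y,z)|-c|z|^2:\ |y|\le r,\ z\in\R^d\big\}\ge0 .
\]
We distinguish quadratic from subquadratic growth.
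\begin{itemize}
\item[(Q)] For every $r$ there is \emph{some} $c$ such that $\int_0^Ta_t(r,c)\,dt<\infty$ a.s.
\item[(Q$_0$)] For every $r$ and \emph{every} $c$ one has $\int_0^Ta_t(r,c)\,dt<\infty$ a.s.
\end{itemize}
Neither condition restricts the growth in $y$ or involves a moment. {\bf We assume (Q) throughout.}

\begin{deff}
Let $\nu\le\tau$ be in $\cT$. An adapted process $Y$, continuous and of class (D) on $[\nu,\tau]$, is a \emph{supersolution on $[\nu,\tau]$} if
\[
Y_t=Y_\tau+\int_t^\tau g(s,Y_s,Z_s)\,ds+V_\tau-V_t-\int_t^\tau Z_s\,dB_s,\qquad t\in[\nu,\tau],
\]
for some $Z\in\hH^{2,0}$ and $V\in\hK^0$. It is a \emph{subsolution} if this holds with $-V\in\hK^0$, and a \emph{solution} if it holds with $V=0$.
\end{deff}

\begin{deff}
A triple $(\xi,L,U)$ is \emph{admissible} if $\xi\in L^1(\cF_T)$, $L\in\hS^0\cup\{-\infty\}$, $U\in\hS^0\cup\{+\infty\}$, $L\le U$, $L_T\le\xi\le U_T$, and $L^+,U^-$ are of class (D). It \emph{satisfies} (S) if some continuous semimartingale lies between $L$ and $U$. A \emph{solution of} DRBSDE$(\xi,g,L,U)$ is a quadruple $(Y,Z,K,J)\in\hS^0\times\hH^{2,0}\times\hK^0\times\hK^0$ satisfying \eqref{DR}, with $Y$ of class (D) and $dK\perp dJ$.
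\end{deff}

Class (D) is thus part of every notion of solution. If $L<U$, then $dK\perp dJ$ is automatic and (S) holds \cite[Section 2.1]{EH}. An admissible triple with an infinite obstacle also satisfies (S), since $L^+$ and $U^-$ are dominated by martingales.

Our basic condition is that of unique solvability.
\begin{itemize}
\item[(W)] For all $\tau\in\cT$ and $\eta\in L^1(\cF_\tau)$ there is exactly one solution $Y$ on $[0,\tau]$ with $Y_\tau=\eta$.
\end{itemize}
Under (W), Peng's $g$-evaluation \cite{Peng} is defined by $\cE_{\nu,\tau}[\eta]:=Y_\nu$ for $\nu\le\tau$. As in \cite{BY}, we set $\cE_{\nu,\tau}[\eta]:=-\infty$ if $\E\eta^-=\infty$, and $\cE_{\nu,\tau}[\eta]:=+\infty$ if $\E\eta^-<\infty=\E\eta^+$. We shall also consider a boundedness condition.
\begin{itemize}
\item[(B)] For each $X\in\hM^+$, the family $\{\cE_{\nu,\tau}[\eta]:\nu\le\tau,\ |\eta|\le X_\tau\}$ is uniformly integrable.
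\end{itemize}
Each of (Q), (Q$_0$), (W), (B) passes from $g$ to $-g(t,-y,-z)$. This is what we mean by ``symmetry''.

\section{Main Results: Wellposedness, Dynkin Games and Stability}\label{s2}

The payoff of the Dynkin game is
\[
R(\tau,\gamma):=\1_{\{\tau<\gamma\}}L_\tau+\1_{\{\gamma\le\tau,\,\gamma<T\}}U_\gamma+\1_{\{\tau=\gamma=T\}}\xi .
\]

\begin{thm}\label{main}
Let $g$ satisfy {\rm(Q)}. The following are equivalent.
\begin{itemize}
\item[\rm(i)] {\rm(W)} and {\rm(B)} hold.
\item[\rm(ii)] DRBSDE$(\xi,g,L,U)$ has exactly one solution for every admissible triple satisfying {\rm(S)}.
\end{itemize}
If $g$ satisfies {\rm(Q$_0$)}, then both are equivalent to {\rm(W)} alone.

Suppose that {\rm(i)} holds, and let $(\xi,L,U)$ be any admissible triple. There is a process $Y\in\hS^0$ of class {\rm(D)}, with $L\le Y\le U$ and $Y_T=\xi$, that has the following properties. For $\nu\in\cT$ put
\[
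\tau^*_\nu:=\inf\{t\ge\nu:Y_t=L_t\}\wedge T,\qquad \gamma^*_\nu:=\inf\{t\ge\nu:Y_t=U_t\}\wedge T .
\]
Then for all $\tau,\gamma\in\cT_{\nu,T}$,
\begin{gather}
\cE_{\nu,\tau\wedge\gamma^*_\nu}[Y_{\tau\wedge\gamma^*_\nu}]\le Y_\nu\le\cE_{\nu,\tau^*_\nu\wedge\gamma}[Y_{\tau^*_\nu\wedge\gamma}],\label{mart}\\
\cE_{\nu,\tau\wedge\gamma^*_\nu}[R(\tau,\gamma^*_\nu)]\le Y_\nu\le\cE_{\nu,\tau^*_\nu\wedge\gamma}[R(\tau^*_\nu,\gamma)].\label{saddle}
\end{gather}
Hence $(\tau^*_\nu,\gamma^*_\nu)$ is a saddle point, and
\begin{equation}\label{value}
Y_\nu=\esssup_{\tau\in\cT_{\nu,T}}\essinf_{\gamma\in\cT_{\nu,T}}\cE_{\nu,\tau\wedge\gamma}[R(\tau,\gamma)]
=\essinf_{\gamma\in\cT_{\nu,T}}\esssup_{\tau\in\cT_{\nu,T}}\cE_{\nu,\tau\wedge\gamma}[R(\tau,\gamma)].
\end{equation}
Under {\rm(S)}, this value process $Y$ is the first component of the solution in {\rm(ii)}.
\end{thm}

Subquadratic growth is the exact threshold for dropping (B).

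\begin{thm}\label{counter}
For each $\e>0$ there are a generator $g$ and a process $U\in\hS^0$, $U\ge2$, such that $\int_0^Ta_t(r,\e)\,dt<\infty$ a.s.\ for all $r$ and {\rm(W)} holds, but DRBSDE$(1,g,1,U)$ has no solution.
\end{thm}

The triple $(1,1,U)$ meets all the requirements of \cite{BY}.

For the stability result, fix $\kappa>0$, $\lambda\ge0$, $\alpha\in(0,1)$ and a progressively measurable $h\ge0$ with $\E\int_0^Th_t\,dt<\infty$. Consider the hypotheses
\begin{itemize}
\item[(H)] $|g(t,y,z)-g(t,y,z')|\le\kappa|z-z'|$; \quad $g(t,y,z)-g(t,y',z)\le\lambda(y-y')$ for $y>y'$;\\[2pt]
$|g(t,y,z)-g(t,y,0)|\le\kappa(h_t+|y|+|z|)^\alpha$;\\[2pt]
$|g(t,0,0)|\le h_t$, \ and \ $\E\int_0^T\sup_{|y|\le r}|g(t,y,0)|\,dt<\infty$ for all $r$.
\end{itemize}
These are (H1)--(H5) of \cite{BY}, with the linear growth in $y$ relaxed. They imply (Q$_0$). By \cite[Lemma 3.1, Theorems 6.2 and 6.3]{BDHPS} they also imply (W), and every solution on $[0,\tau]$ has $\E(\int_0^\tau|Z_t|^2dt)^{p/2}<\infty$ for $p\in(0,1)$; see also \cite[Section 3]{KR1}.

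\begin{thm}\label{stab}
{\rm(1)} Assume {\rm(H)}. Let $Y,Y'$ be the value processes of admissible triples $(\xi,L,U)$ and $(\xi',L',U')$. Suppose that $\E|\xi|+\|L^+\|_D+\|U^-\|_D\le\varrho$, and likewise for the second triple. If
\[
\E|\xi-\xi'|+\|L-L'\|_D+\|U-U'\|_D\le\delta,\qquad\delta\in(0,1),
\]
where equal infinite obstacles have difference $0$, then $\|Y-Y'\|_D\le C\,w(\delta)$. The constant $C$ depends only on $\kappa,\lambda,\alpha,T,\varrho$ and $\E\int_0^Th_t\,dt$.

{\rm(2)} For all $\kappa,\alpha,T$ there are $c>0$ and a generator satisfying {\rm(H)} and $g(t,y,0)=0$ with the following property. For every small $\delta$ there are a bounded $\xi$ with $\E|\xi|\le\delta$ and constant obstacles $L<0<U$ such that the solutions for $(\xi,L,U)$ and $(0,L,U)$ satisfy $Y_0-Y'_0\ge c\,w(\delta)$.
\end{thm}

In particular, on bounded sets of parameters the solution map is H\"older continuous of every order less than one, and in general it is not Lipschitz.

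Theorem \ref{main} turns wellposedness results for non-reflected equations into results on \eqref{DR} and on the game. Here are two instances.

\begin{cor}
Statement {\rm(ii)} and \eqref{mart}--\eqref{value} hold in each of the following cases.

{\rm(1)} $g$ satisfies the hypotheses of the existence and uniqueness theorem \cite[Theorem 2.2]{FHT}. An example is $g=-y^3+\sqrt{|z|}+|z|/\ln(e+|z|)$.

{\rm(2)} $g=f(y)|z|^2$, where $f$ is continuous and has a bounded primitive $F$.
\end{cor}

Indeed, the generators in (1) satisfy (Q$_0$), and their BSDEs on $[0,T]$ have a unique class (D) solution for every $\xi\in L^1$. The class is stable under multiplication by $\1_{\{t\le\tau\}}$, so (W) holds. In (2), the change of variable $u'=e^{2F}$ used in \cite{BEO} is bi-Lipschitz and gives $\cE_{\nu,\tau}[\eta]=u^{-1}(\E[u(\eta)|\cF_\nu])$. Thus (W) and (B) hold.

\begin{rem}
(1) Theorem \ref{main} contains \cite[Theorem 2.1]{BY}, because a continuous process of class (D) has $\E\sup_t|Y_t|^p<\infty$ for $p<1$. For continuous obstacles, admissibility and (S) are necessary for the existence of a solution, since $L\le Y\le U$.

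(2) Theorem \ref{main} reduces the reflected problem to (W); it does not decide (W) for a given generator. We do not treat discontinuous generators, nor the discontinuous obstacles of \cite{KR1,KR2}.
\end{rem}

\section{BSDEs with Continuous Generators}\label{s3}

This section uses only (Q). We start from the main result of \cite{EH}, which neither assumes nor yields any integrability.

\begin{prop}[Essaky--Hassani]\label{EH}
Let $L,U\in\hS^0$ have a continuous semimartingale between them, and let $\xi$ be $\cF_T$-measurable with $L_T\le\xi\le U_T$. Then \eqref{DR} holds for some $(Y,Z,K,J)\in\hS^0\times\hH^{2,0}\times\hK^0\times\hK^0$ with $dK\perp dJ$.
\end{prop}

The growth hypothesis in \cite{EH} is $|g(t,y,z)|\le\eta_t+C_t|z|^2$ for $y\in[L_t,U_t]$, with $\int_0^T\eta_t\,dt<\infty$ a.s.\ and $C\in\hS^0$. It follows from (Q) by letting $r$ be an integer that exceeds the running maximum of $|L|+|U|$.

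\begin{lemm}\label{sand}
Let $\ul Y\le\ol Y$ be a subsolution and a supersolution on $[\nu,\tau]$. For every $\cF_\tau$-measurable $\eta$ with $\ul Y_\tau\le\eta\le\ol Y_\tau$, there is a solution $Y$ on $[\nu,\tau]$ with $Y_\tau=\eta$ and $\ul Y\le Y\le\ol Y$.
\end{lemm}

We say that $\rho\in\cT$ \emph{reduces} $X\in\hM^+$ if there are constants $r,c$ such that $X\le r$ on $[0,\rho]$ and $\int_0^\rho a_t(r,c)\,dt$ is bounded. We then write
\[
\Phi_t(y):=\exp\Big(4c\,y+4c\int_0^ta_s(r,c)\,ds\Big).
\]

\begin{lemm}\label{mono}
Let $X\in\hM^+$.

{\rm(1)} There is a stationary sequence of stopping times that reduce $X$.

{\rm(2)} If $\rho$ reduces $X$ and $Y$ is a subsolution on $[\nu,\tau]$ with $|Y|\le X$, then
\[
\E[\1_{\{\nu<\rho\}}\Phi_\nu(Y_\nu)]\le\E[\1_{\{\nu<\rho\}}\Phi_{\tau\wedge\rho}(Y_{\tau\wedge\rho})].
\]

{\rm(3)} The limit of a monotone sequence of solutions $Y^n$ on $[0,\tau]$ with $|Y^n|\le X$ is a solution on $[0,\tau]$.
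\end{lemm}

\section{$g$-Evaluations}\label{s4}

In this section we assume (W). A solution, subsolution or supersolution $Y$ on $[\nu,\tau]$ extends to one on $[0,\tau]$ by setting $Y=\cE_{\cdot,\nu}[Y_\nu]$ before $\nu$. In particular, every solution on $[\nu,\tau]$ equals $\cE_{\cdot,\tau}[Y_\tau]$.

\begin{lemm}\label{order}
Let $Y,Y'$ be solutions on $[0,\theta]$ and $[0,\theta']$. Let $\nu\le\tau$ and $A\in\cF_\nu$. If $\tau\le\theta\wedge\theta'$ and $Y_\tau\le Y'_\tau$ on $A$, then on $A$ we have $Y_t\le Y'_t$ for all $t\in[\nu,\tau]$.
\end{lemm}

Thus $\cE_{\nu,\tau}[\eta]$ is monotone in $\eta$, also for non-integrable $\eta$. It is local: on $A\in\cF_\nu$ it depends only on the restriction to $A$ of $\tau$ and of the integrable variable $\eta$. By Lemma \ref{mono}(3), it is continuous along monotone sequences that converge in $L^1$.

The next result is the core of the paper.

\begin{prop}[uniform boundedness]\label{ub}
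{\rm(Q$_0$)} and {\rm(W)} imply {\rm(B)}.
\end{prop}

Its proof uses two lemmas. The second one constructs the lotteries mentioned in the introduction, and is the only place where (Q$_0$) enters.

\begin{lemm}\label{grid}
For $X\in\hM^+$ there is a stationary sequence $0=\sigma_0\le\sigma_1\le\cdots$ such that $\sigma_i<\sigma_{i+1}$ on $\{\sigma_i<T\}$, and $X\le\cE_{\cdot,\sigma_{i+1}}[X_{\sigma_{i+1}}+3]$ on $[\sigma_i,\sigma_{i+1}]$.
\end{lemm}

\begin{lemm}\label{lot}
Assume {\rm(Q$_0$)}. Let $\rho\le\rho'$ be in $\cT$, and let $A\in\cF_\rho$ be contained in $\{\rho<\rho'\}$. Let $N\in L^1(\cF_\rho)$ take positive integer values, and let $m\ge1$ be an integer. Then there are $\theta\in\cT_{\rho,\rho'}$ and disjoint subsets $F^1,\dots,F^m\in\cF_\theta$ of $A$ such that, for each $j$,
\[
\P(F^j|\cF_\rho)\le1/m\qquad\text{and}\qquad\cE_{\rho,\theta}\big[-N+12mN\1_{F^j}\big]\ge N\quad\text{on }A.
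\]
\end{lemm}

Condition (B) supplies the a priori bound and the comparison theorem that we need.

\begin{prop}\label{comp}
Assume {\rm(W)} and {\rm(B)}.

{\rm(1)} For $X\in\hM^+$ there is $\wt X\in\hM^+$, $\wt X\ge X$, such that $|\cE_{\nu,\tau}[\eta]|\le\wt X_\nu$ whenever $\nu\le\tau$ and $|\eta|\le X_\tau$.

{\rm(2)} Every subsolution $Y$ on $[\nu,\tau]$ satisfies $Y_\nu\le\cE_{\nu,\tau}[Y_\tau]$. Supersolutions satisfy the reverse inequality.
\end{prop}

The last result of this section is the estimate behind Theorem \ref{stab}.

\begin{prop}\label{est}
Assume {\rm(H)}. Let $\nu\le\theta$, and let $\eta,\eta'\in L^1(\cF_\theta)$ satisfy $\E|\eta|\vee\E|\eta'|\le\varrho$ and $\E(\eta-\eta')^+\le\delta$, where $\delta\in(0,1)$. Then
\[
\E\big(\cE_{\nu,\theta}[\eta]-\cE_{\nu,\theta}[\eta']\big)^+\le C\,w(\delta),
\]
with $C$ as in Theorem \ref{stab}.
\end{prop}

\section{Proofs}\label{s5}

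\subsection{Proofs of the results in Sections \ref{s3} and \ref{s4}}

\begin{proof}[\bf Proof of Lemma \ref{sand}]
Extend $\ul Y$ by $\E[\ul Y_\nu|\cF_t]$ before $\nu$ and by $\ul Y_\tau$ after $\tau$, and extend $\ol Y$ likewise. Replacing $g$ by $\1_{(\nu,\tau]}g$, we may assume $[\nu,\tau]=[0,T]$. Let $(Y,Z,K,J)$ be given by Proposition \ref{EH} for $(\eta,\ul Y,\ol Y)$. Write $d\ul Y=-g(t,\ul Y,\ul Z)\,dt+dV+\ul Z\,dB$ with $V\in\hK^0$.

By the occupation times formula, $Z=\ul Z$ a.e.\ on $\{Y=\ul Y\}$, so the two generator terms agree there. Tanaka's formula for the nonnegative process $Y-\ul Y$ gives
\[
0\le\1_{\{Y=\ul Y\}}\,d(Y-\ul Y)=\1_{\{Y=\ul Y\}}(dJ-dK-dV).
\]
As $dK$ is carried by $\{Y=\ul Y\}$, we obtain $dK\le dJ$. Symmetrically $dJ\le dK$. Hence $K=J$, and $Y$ is a solution.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{order}]
Since $A\in\cF_{\nu\wedge\theta\wedge\theta'}$, we may replace $\nu,\tau$ by their minima with $\theta\wedge\theta'$. Fix $\rho\in\cT_{\nu,\tau}$ and put $A':=A\cap\{Y_\rho>Y'_\rho\}$. On $A'$ let $\rho'\le\tau$ be the first time after $\rho$ at which $Y=Y'$, and off $A'$ let $\rho':=\rho$. Then $\1_{A'}Y+\1_{\Omega\setminus A'}Y'$ and $Y'$ are solutions on $[\rho,\rho']$ with the same terminal value. They coincide by (W), so $\P(A')=0$.
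\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{grid}]
Let $b_t:=\sup\{|g(t,y,0)|:|y|\le3+\max_{s\le t}X_s\}$. By (Q), $\int_0^Tb_t\,dt<\infty$ a.s. Define
\[
\sigma_{i+1}:=\inf\Big\{t\ge\sigma_i:|X_t-X_{\sigma_i}|+\int_{\sigma_i}^tb_s\,ds\ge1\Big\}\wedge T .
\]
By continuity of the paths, this sequence is stationary and strictly increasing until it reaches $T$. Put $\eta:=X_{\sigma_i}+2$. On $[\sigma_i,\sigma_{i+1}]$, the processes $\eta\pm(1-\int_{\sigma_i}^tb_s\,ds)$ are a supersolution and a subsolution that enclose $\eta$. Lemma \ref{sand} gives $\cE_{t,\sigma_{i+1}}[\eta]\ge\eta-1\ge X_t$ on this interval. Finally, $\eta\le X_{\sigma_{i+1}}+3$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lot}]
Put $M:=12mN$ and $a_t:=a_t(M+1,\frac1{2M})$ for $t\ge\rho$. Since $M$ takes countably many values, (Q$_0$) gives $\int_\rho^Ta_t\,dt<\infty$ a.s. Hence
\[
\theta:=\rho'\wedge\inf\Big\{t\ge\rho:\int_\rho^ta_u\,du\ge1\Big\}
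\]
exceeds $\rho$ on $A$. Choose an $\cF_\rho$-measurable $s$ with values in $\{2^{-i}:i\ge0\}$ such that $\P(\theta>\rho+s|\cF_\rho)\ge1-\frac1{2m}$ on $A$. The variable $\chi:=s^{-1/2}(B^1_{\rho+s}-B^1_\rho)$ is standard normal and independent of $\cF_\rho$. Split $\R$ into intervals $I_1,\dots,I_m$ of equal Gaussian measure, and put
\[
F^j:=A\cap\{\theta>\rho+s\}\cap\{\chi\in I_j\}\in\cF_\theta .
\]
Then $p:=\P(F^j|\cF_\rho)$ lies in $[\frac1{2m},\frac1m]$ on $A$.

Let $\eta:=-N+M\1_{F^j}$ and $Y:=\cE_{\cdot,\theta}[\eta]$. Lemma \ref{sand}, applied to $\pm(M+1-\int_\rho^ta_u\,du)$, shows that $|Y|\le M+1$ on $[\rho,\theta]$. Therefore $g(t,Y_t,Z_t)+a_t+|Z_t|^2/(2M)\ge0$ there. By It\^o's formula, $\exp\big(-(Y_t-\int_\rho^ta_u\,du)/M\big)$ is a bounded submartingale on $[\rho,\theta]$. Thus
\[
e^{-Y_\rho/M}\le\E\big[e^{(1-\eta)/M}\big|\cF_\rho\big]=e^{(N+1)/M}\big(1-p(1-e^{-1})\big)\le e^{(N+1)/M-p/2}.
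\]
On $A$ this gives $Y_\rho\ge Mp/2-N-1\ge2N-1\ge N$.
\end{proof}

The next two proofs share some notation. Given $X\in\hM^+$ and $\tau\in\cT$, let $Y^\tau\in\hS^0$ equal $\cE_{\cdot,\tau}[X_\tau]$ on $[0,\tau]$ and $X$ on $[\tau,T]$. By Lemma \ref{order}, $Y^\tau_\nu=\cE_{\nu,\tau\vee\nu}[X_{\tau\vee\nu}]$, and the family $\{Y^\tau_\nu\}_{\tau\in\cT}$ is stable under finite maxima. Hence
\[
S(\nu):=\esssup_{\tau\in\cT}Y^\tau_\nu\ \ge X_\nu
\]
is the limit of an increasing sequence from this family. Clearly $S(\nu)=S(\nu')$ on $\{\nu=\nu'\}$, and $S(T)=X_T$.

\begin{proof}[\bf Proof of Proposition \ref{ub}]
By monotonicity and symmetry, it suffices to show that $\{S(\nu)\}_{\nu\in\cT}$ is uniformly integrable. Enlarging $X$, we may assume $X\ge|\cE_{\cdot,T}[0]|$. Take $(\sigma_i)$ from Lemma \ref{grid}, and consider the decreasing sequence
\[
d_n:=\sup_{\nu\in\cT_{\sigma_n,T}}\E\big[\1_{\{\nu<T\}}S(\nu)\big]\in[0,\infty].
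\]
In steps (1)--(3) we prove that $d_n\to0$. Suppose instead that $d_n>\delta>0$ for all $n$.

\smallskip\noindent{\bf(1)} \emph{Selection of the humps.}
For any $n$ there are $\sigma_n\le\nu\le\tau$ with $\E[\1_{\{\nu<T\}}(Y^\tau_\nu)^+]>\delta$. As $l\to\infty$, the events $\{\nu<\sigma_l\}$ increase to $\{\nu<T\}$. Since $Y^\tau$ is of class (D),
\[
\E\big[\1_{\{\nu<\sigma_l\}}\big(|Y^\tau_{\tau\wedge\sigma_l}|+X_{\tau\wedge\sigma_l}+2\big)\big]\to\E\big[\1_{\{\nu<T\}}(2X_\tau+2)\big]\le\E\big[\1_{\{\sigma_n<T\}}(2X_T+2)\big].
\]
The right side is small when $n$ is large. Choose $n$ and then $l$ large, keep $\nu\wedge\sigma_l$, $\tau\wedge\sigma_l$ and $\{\nu<\sigma_l\}$, and repeat with a new $n>l$. This produces integers $n_1<n_2<\cdots$, stopping times
\[
\sigma_{n_k}\le\nu_k\le\tau_k\le\sigma_{n_{k+1}-1},
\]
events $A_k\in\cF_{\nu_k}$ and solutions $H^k$ on $[0,\tau_k]$ such that
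\begin{equation}\label{hump}
\E\big[\1_{A_k}(H^k_{\nu_k})^+\big]>\delta,\qquad\E[\1_{A_k}N_k]\le2^{-k},\qquad\text{where } N_k:=\big\lceil|H^k_{\tau_k}|+X_{\tau_k}\big\rceil+1 .
\end{equation}
In particular $\P(A_k)\to0$.

Apply Lemma \ref{lot} with
\[
\rho=\tau_k,\quad\rho'=\sigma_{n_{k+1}}\wedge\inf\{t\ge\tau_k:X_t\ge N_k\},\quad A=A_k\cap\{\tau_k<T\},\quad N=N_k,\quad m=m_k:=2^{k+1}.
\]
We obtain $\theta_k\in\cT_{\tau_k,\nu_{k+1}}$ with $X_{\theta_k}\le N_k$, and disjoint events $F_k^1,\dots,F_k^{m_k}$.

\smallskip\noindent{\bf(2)} \emph{One equation that dominates all the humps.}
Fix any indices $j_k\in\{1,\dots,m_k\}$. Put $F_k:=F_k^{j_k}$ and $G_k:=\Omega\setminus\bigcup_{i<k}F_i\in\cF_{\nu_k}$. Define a stopping time by $\theta:=\theta_k$ on $G_k\cap F_k$ and $\theta:=T$ on $\bigcap_kG_k$. Then $\theta\ge\theta_k$ on $G_k$, so
\[
\eta:=X_\theta+\sum_k\1_{G_k\cap A_k}N_k\big(1+12m_k\1_{F_k}\big)
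\]
is $\cF_\theta$-measurable. By \eqref{hump} and Lemma \ref{lot}, $\E\eta\le X_0+13$. Let $Y:=\cE_{\cdot,\theta}[\eta]$. Lemma \ref{order} gives $Y\ge\cE_{\cdot,T}[0]\ge-X$ on $[0,\theta]$. Since $Y_{\theta_k}=\eta$ on $G_k\cap F_k$, it follows that
\[
Y_{\theta_k}\ge-N_k+12m_kN_k\1_{F_k}\quad\text{on }G_k\cap A_k .
\]
By Lemmas \ref{order} and \ref{lot}, $Y_{\tau_k}\ge N_k$ on $G_k\cap A_k\cap\{\tau_k<T\}$. On $G_k\cap A_k\cap\{\tau_k=T\}$ we have $Y_{\tau_k}=\eta\ge N_k$ directly. As $N_k\ge H^k_{\tau_k}$, Lemma \ref{order} yields
\begin{equation}\label{dom}
Y_{\nu_k}\ge H^k_{\nu_k}\quad\text{on }G_k\cap A_k .
\end{equation}

\noindent{\bf(3)} \emph{Choice of the indices.}
Let $\mu_k$ be the probability measure with density proportional to $\1_{A_k}(H^k_{\nu_k})^+$. It does not depend on the indices. By \eqref{hump} and \eqref{dom},
\[
\delta\,\mu_k(G_k)\le\E[\1_{A_k}Y^+_{\nu_k\wedge\theta}].
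\]
Since $Y$ is of class (D), we conclude that $\mu_k(G_k)\to0$ for \emph{every} choice of $(j_i)$. Now choose the $j_i$ independently and uniformly. By bounded convergence, the mean of $\mu_k(G_k)$ tends to $0$. But $F_i^1,\dots,F_i^{m_i}$ are disjoint, so this mean is at least $1-\sum_{i<k}1/m_i\ge1/2$. This contradiction proves $d_n\to0$.

\smallskip\noindent{\bf(4)} \emph{Backward induction.}
Suppose that $S(\sigma_{i+1})$ is integrable, and put $H:=\cE_{\cdot,\sigma_{i+1}}[S(\sigma_{i+1})+3]$. By Lemma \ref{grid}, $H\ge X$ on $[\sigma_i,\sigma_{i+1}]$. If $\nu\in\cT_{\sigma_i,\sigma_{i+1}}$ and $\tau\ge\nu$, then $Y^\tau\le H$ at time $\tau\wedge\sigma_{i+1}$, and hence at time $\nu$. Thus $S(\nu)\le H_\nu$. In particular $S(\sigma_i)$ is integrable.

If $d_n<\infty$, then $S(\sigma_n)$ is integrable, and this induction shows that $\{S(\nu):\nu\le\sigma_n\}$ is uniformly integrable. For arbitrary $\nu\in\cT$,
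\[
0\le S(\nu)\le S(\nu\wedge\sigma_n)+X_T+\1_{\{\nu\vee\sigma_n<T\}}S(\nu\vee\sigma_n),
\]
and the last term has expectation at most $d_n$. Since $d_n\to0$, the proof is complete.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{comp}]
{\bf(1)} By (B), the family $\{S(\nu)\}_{\nu\in\cT}$ is uniformly integrable. Choose $\tau_1=0,\tau_2,\tau_3,\dots$ such that $\sup_kY^{\tau_k}_t=S(t)$ a.s.\ for each rational $t$. The process $\sup_kY^{\tau_k}$ is optional, and at each stopping time $\nu$ it lies between $X_\nu$ and $S(\nu)$. So it is of class (D), and is dominated by some $X'\in\hM^+$. For every $\tau$ we have $Y^\tau\le X'$ at rational times, hence at all times. Symmetry gives a martingale $X''$ for the lower bound, and we take $\wt X:=X'+X''$.

{\bf(2)} Extend $Y$ to a subsolution on $[0,\tau]$, and choose $X\in\hM^+$ with $|Y|\le X$ there. Let $\tau_i:=\sigma_i\wedge\tau$, with $\sigma_i$ from Lemma \ref{grid}, and put $H^n:=\cE_{\cdot,\tau_n}[Y_{\tau_n}]$. Where $[\tau_n,\tau_{n+1}]$ is not a single point, Lemma \ref{grid} provides a solution above $Y$ on this interval. Lemma \ref{sand} and (W) therefore give $H^{n+1}\ge Y$ on $[\tau_n,\tau_{n+1}]$. By monotonicity, induction and part (1),
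\[
Y\le H^n\le H^{n+1}\le\wt X\quad\text{on }[0,\tau_n].
\]
By Lemma \ref{mono}(3), the limit $H$ is a solution on each $[0,\tau_n]$. Since $(\sigma_n)$ is stationary and $|H|\le\wt X$, it is a solution on $[0,\tau]$ with $H_\tau=Y_\tau$. Hence $Y\le H=\cE_{\cdot,\tau}[Y_\tau]$. The claim for supersolutions follows by symmetry.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{est}]
Let $(Y,Z)$ and $(Y',Z')$ be the solutions on $[0,\theta]$ with terminal values $\eta$ and $\eta'$. We extend $Y,Y'$ as constants and $Z,Z'$ by zero after $\theta$.

\smallskip\noindent{\bf(1)} \emph{We first show that}
\begin{equation}\label{apr}
\|Y\|_D\le C,\qquad\P\Big(\int_0^\theta|Z_t|^2dt>x^2\Big)\le C/x\quad(x>0).
\end{equation}
Put $\phi_t:=g(t,Y_t,0)-g(t,0,0)-\lambda Y_t$ and $\psi_t:=g(t,Y_t,Z_t)-\phi_t$. By (H),
\[
{\rm sgn}(Y_t)\phi_t=-|\phi_t|,\qquad|\psi_t|\le C(1+h_t+|Y_t|+|Z_t|^\alpha).
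\]
The number $I:=\E\int_0^\theta|Z_t|^\alpha dt$ is finite by the integrability quoted after (H). Tanaka's formula and localization give
\[
\E|Y_\sigma|+\E\int_\sigma^\theta|\phi_t|\,dt\le\varrho+\E\int_\sigma^\theta|\psi_t|\,dt,\qquad\sigma\in\cT_{0,\theta}.
\]
Taking $\sigma=t\wedge\theta$ and using Gronwall's lemma, we get $\sup_t\E|Y_t|\le C(1+I)$. The same inequality then bounds $\|Y\|_D$ and $\E\int_0^\theta|g(t,Y_t,Z_t)|\,dt$ by $C(1+I)$. So $M:=\int_0^\cdot Z\,dB$ satisfies $\|M\|_D\le C(1+I)$.

Let $\sigma:=\theta\wedge\inf\{t:|M_t|=x\}$. Then
\[
\P(\langle M\rangle_\theta>x^2)\le\P(\sigma<\theta)+x^{-2}\E M_\sigma^2\le2\|M\|_D/x .
\]
Consequently $I\le C\,\E\langle M\rangle_\theta^{\alpha/2}\le C(1+I)^\alpha$. Hence $I\le C$, and \eqref{apr} follows. It holds for $(Y',Z')$ as well.

\smallskip\noindent{\bf(2)} \emph{A stopped change of measure.}
On $[0,\theta]$ let $f_t:=g(t,Y'_t,Z_t)-g(t,Y'_t,Z'_t)$. By (H), $f=q\cdot(Z-Z')$ for a progressively measurable $q$ with $|q|\le\kappa$, and $|f|\le2\kappa(h+|Y'|+|Z|+|Z'|)^\alpha$. Put $\Gamma:=e^{\lambda T}\int_0^\theta|f_t|\,dt$. H\"older's inequality and \eqref{apr} give $\P(\Gamma>x)\le Cx^{-1/\alpha}$. Integrating this tail bound, we find
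\begin{equation}\label{weak}
\E[\Gamma\1_A]\le C\,\P(A)^{1-\alpha}\quad\text{for every event }A .
\end{equation}
By Tanaka's formula, $W_t:=e^{\lambda t}(Y_t-Y'_t)^+$ satisfies
\begin{equation}\label{W}
dW_t\ge e^{\lambda t}\1_{\{Y_t>Y'_t\}}(Z_t-Z'_t)\cdot(dB_t-q_t\,dt)\quad\text{on }[0,\theta].
\end{equation}
As $W$ is of class (D), this implies $W_\rho\le\E[W_\theta+\Gamma|\cF_\rho]$ for every $\rho\le\theta$.

Let $H$ be the stochastic exponential of $\int_0^\cdot\1_{\{\nu<t\le\theta\}}q_t\,dB_t$, and put
\[
\beta:=\kappa\sqrt{\tfrac{2T}{1-\alpha}\ln\tfrac1\delta},\qquad\rho:=\theta\wedge\inf\{t\ge\nu:H_t\ge e^\beta\}.
\]
The exponential martingale inequality gives $\P(\rho<\theta)\le e^{-\beta^2/(2\kappa^2T)}=\delta^{1/(1-\alpha)}$. By \eqref{W}, $HW$ is a local submartingale on $[\nu,\rho]$. It is of class (D) there, because $H\le e^\beta$. Using \eqref{weak}, we conclude that
\[
\E W_\nu\le e^\beta\,\E W_\rho\le e^\beta\big(\E W_\theta+\E[\Gamma\1_{\{\rho<\theta\}}]\big)\le Ce^\beta\delta=C\,w(\delta).\qedhere
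\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The assertion about (Q$_0$) is Proposition \ref{ub}. In steps (1)--(3) we assume (i) and fix an admissible triple. Choose $X\in\hM^+$ with $X\ge L^+\vee U^-$ and $X_T\ge|\xi|$. Let $\wt X$ be given by Proposition \ref{comp}(1).

\smallskip\noindent{\bf(1) (existence)}
Let $\Sigma$ be a continuous semimartingale between $L$ and $U$. Then $(\Sigma\wedge X)\vee(-X)$ lies between
\[
\wh L:=L\vee(-\wt X-1)\qquad\text{and}\qquad\wh U:=U\wedge(\wt X+1).
\]
Let $(Y,Z,K,J)$ be given by Proposition \ref{EH} for $(\xi,\wh L,\wh U)$. The process $Y$ is of class (D). For $\nu\in\cT$ put $\theta:=\inf\{t\ge\nu:Y_t\le X_t\}\le T$. Since $\wh L\le X$, the process $K$ is constant on $[\nu,\theta]$, and $Y$ is a subsolution there. By Proposition \ref{comp},
\[
Y_\nu\le\cE_{\nu,\theta}[Y_\theta]\le\cE_{\nu,\theta}[X_\theta]\le\wt X_\nu .
\]
Together with the symmetric bound, this gives $|Y|\le\wt X$. Therefore $\{Y=\wh L\}\subset\{Y=L\}$ and $\{Y=\wh U\}\subset\{Y=U\}$, so the quadruple solves DRBSDE$(\xi,g,L,U)$.

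\smallskip\noindent{\bf(2) (the game and uniqueness)}
Let $(Y,Z,K,J)$ be any solution. Then $Y$ is a subsolution on $[\nu,\tau^*_\nu]$ and a supersolution on $[\nu,\gamma^*_\nu]$. So Proposition \ref{comp}(2) gives \eqref{mart}. By continuity, $Y_{\tau^*_\nu}=L_{\tau^*_\nu}$ on $\{\tau^*_\nu<T\}$ and $Y_{\gamma^*_\nu}=U_{\gamma^*_\nu}$ on $\{\gamma^*_\nu<T\}$. Hence
\[
R(\tau,\gamma^*_\nu)\le Y_{\tau\wedge\gamma^*_\nu},\qquad R(\tau^*_\nu,\gamma)\ge Y_{\tau^*_\nu\wedge\gamma}.
\]
By monotonicity, \eqref{mart} implies \eqref{saddle}, which implies \eqref{value}. Formula \eqref{value} determines $Y$. The semimartingale decomposition of $Y$ then determines $Z$ and $K-J$, and $dK\perp dJ$ determines $K$ and $J$. This proves (ii).

\smallskip\noindent{\bf(3) (the game without (S))}
If (S) fails, both obstacles are finite. Let $\ol Y^n$ and $\ul Y^n$ be the first components of the solutions for the separated triples $(\xi,L,U+1/n)$ and $(\xi,L-1/n,U)$. By step (1) they are bounded in absolute value by $\wt X$. By \eqref{value},
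\[
\ul Y^n\le\ul Y^{n+1}\le\ol Y^{n+1}\le\ol Y^n .
\]
Their limits are predictable, equal $\xi$ at time $T$, and satisfy $L\le\ul Y\le\ol Y\le U$.

Fix $\nu\in\cT$. The stopping times
\[
\tau_n:=\inf\{t\ge\nu:\ol Y^n_t=L_t\}\wedge T,\qquad\gamma_n:=\inf\{t\ge\nu:\ul Y^n_t=U_t\}\wedge T
\]
decrease to stopping times $\wh\tau$ and $\wh\gamma$. Let $\rho$ reduce $\wt X$. On $\{\wh\tau<\rho\}$ we have $\tau_n<\rho$ for large $n$, and so $\ol Y^n_{\tau_n\wedge\rho}=L_{\tau_n}\to L_{\wh\tau}$. Apply Lemma \ref{mono}(2) to the subsolution $\ol Y^n$ on $[\wh\tau,\tau_n]$. By bounded convergence,
\[
\E\big[\1_{\{\wh\tau<\rho\}}\Phi_{\wh\tau}(\ol Y_{\wh\tau})\big]\le\E\big[\1_{\{\wh\tau<\rho\}}\Phi_{\wh\tau}(L_{\wh\tau})\big].
\]
Since $\ol Y\ge L$, this and Lemma \ref{mono}(1) show that $\ol Y_{\wh\tau}=L_{\wh\tau}$ on $\{\wh\tau<T\}$. Symmetrically, $\ul Y_{\wh\gamma}=U_{\wh\gamma}$ on $\{\wh\gamma<T\}$. Hence $\ol Y_\theta=\ul Y_\theta$ for $\theta:=\wh\tau\wedge\wh\gamma$. By \eqref{mart} for the approximating triples and the monotone continuity of $\cE$,
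\[
\ol Y_\nu\le\lim_n\cE_{\nu,\theta}[\ol Y^n_\theta]=\cE_{\nu,\theta}[\ol Y_\theta]=\lim_n\cE_{\nu,\theta}[\ul Y^n_\theta]\le\ul Y_\nu .
\]
By the section theorem, $\ol Y$ and $\ul Y$ are indistinguishable. Call this process $Y$. It is both a decreasing and an increasing limit of continuous processes, so it is continuous.

We have $\tau^*_\nu\le\wh\tau\le\tau_n$, and therefore $\ol Y^n_\nu\le\cE_{\nu,\tau^*_\nu\wedge\gamma}[\ol Y^n_{\tau^*_\nu\wedge\gamma}]$. Letting $n\to\infty$ gives the second inequality of \eqref{mart}, and the first is symmetric. Now \eqref{saddle} and \eqref{value} follow as in step (2).

\smallskip\noindent{\bf(4) ((ii) implies (i))}
Let $X\in\hM^+$. By (ii), the triple $(X_T,X,+\infty)$ yields a supersolution $\ol Y\ge X$ on $[0,T]$, and $(-X_T,-\infty,-X)$ yields a subsolution $\ul Y\le-X$. If $|\eta|\le X_\tau$, Lemma \ref{sand} gives a solution on $[0,\tau]$ with terminal value $\eta$ that lies between $\ul Y$ and $\ol Y$. This proves existence in (W). It also proves (B), once uniqueness is known.

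Let $Y,Y'$ be solutions on $[0,\tau]$ with the same terminal value $\eta$, and extend both by $\eta$ after $\tau$. The triple $(\eta,Y\wedge Y',Y\vee Y')$ is admissible and satisfies (S). Both $Y$ and $Y'$ solve the corresponding doubly reflected equation, with
\[
dK_t=\1_{\{t>\tau\}}g(t,\eta,0)^-dt,\qquad dJ_t=\1_{\{t>\tau\}}g(t,\eta,0)^+dt .
\]
By (ii), $Y=Y'$. \qed

\subsection{Proof of Theorem \ref{counter}}

{\bf(1) (construction)}
For $k\ge0$ let $t_k:=T(1-2^{-k})$, and choose deterministic times $t_k<p_k<r_k<s_k<t_{k+1}$. Put $A_0:=\Omega$ and $A_{k+1}:=A_k\cap\{B^1_{t_{k+1}}>B^1_{s_k}\}$. Then $A_k\in\cF_{t_k}$ and $\P(A_k)=2^{-k}$. Define $b\in\hS^0$ and $\Lambda\in\hK^0$ as follows.
\begin{itemize}
\item On $A_k$, $b$ rises linearly from $0$ to $2^k$ on $[t_k,p_k]$ and falls linearly back to $0$ on $[p_k,r_k]$. Elsewhere $b=0$.
\item On $A_k$, $\Lambda$ increases linearly by $k$ on $[r_k,s_k]$. Elsewhere it does not increase.
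\end{itemize}
Almost surely only finitely many $A_k$ occur, so both processes have Lipschitz paths.

For $\beta\ge0$ and $|m|<1$ let $v(\beta,m):=\e^{-1}\operatorname{artanh}m+\beta m$. Let $u(\beta,\cdot):\R\to(-1,1)$ be the inverse of $v(\beta,\cdot)$. Then $|u(\beta,y)|\le\tanh(\e|y|)$ and $|v_{mm}|\le2\e v_m^2$. Set
\[
g(t,y,z):=-m\,\dot b_t-m\,v_m\,\dot\Lambda_t-\frac{v_{mm}}{2v_m^2}|z|^2,
\]
where $m=u(b_t,y)$ and the derivatives of $v$ are taken at $(b_t,m)$. For $|y|\le r$, the first two terms are bounded along almost every path. Thus $\int_0^Ta_t(r,\e)\,dt<\infty$ a.s. If $V$ is continuous and of finite variation, and $M:=u(b,Y)$, It\^o's formula shows that
\begin{equation}\label{tr}
dY=-g(t,Y,Z)\,dt-dV+Z\,dB\quad\Longleftrightarrow\quad dM=M\,d\Lambda+v_m^{-1}(Z\,dB-dV).
\end{equation}

\noindent{\bf(2) ((W) holds)}
Let $\tau\in\cT$ and $\eta\in L^1(\cF_\tau)$. By \eqref{tr}, the BSDE on $[0,\tau]$ says that the bounded process $e^{-\Lambda}M$ is a martingale. So the only candidate is $Y=v(b,M)$ with
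\[
M_t=\E\big[e^{\Lambda_t-\Lambda_\tau}u(b_\tau,\eta)\big|\cF_t\big],\qquad t\le\tau .
\]
By Jensen's inequality, $|M_t|\le\tanh(\e\,\E[|\eta|\,|\cF_t])$. Hence $Y$ is well defined and satisfies the equation, and $\operatorname{artanh}M$ is of class (D). It remains to show that $bM$ is of class (D).

Let $E_k:=\{t_k\le\tau\le s_k\}$. For $t\in[t_k,r_k]$ we have $e^{\Lambda_t-\Lambda_\tau}\le\1_{E_k}+e^{-k}$ on $A_k\cap\{t\le\tau\}$. Therefore
\[
b_t|M_t|\le\E[\zeta|\cF_t]\quad\text{on }[0,\tau],\qquad\text{where }\zeta:=\sum_k2^k\1_{A_k}(\1_{E_k}+e^{-k}).
\]
Since $E_k\cap A_k\in\cF_{s_k}$, independence gives $2^k\P(E_k\cap A_k)=\P(E_k|A_n)$ for $n\ge k$. The events $E_k$ are disjoint, so $\sum_k2^k\P(E_k\cap A_k)\le1$. Thus $\zeta$ is integrable, and (W) holds.

\smallskip\noindent{\bf(3) (the reflected equation)}
Let $U:=2+b$, and suppose that $(Y,Z,K,J)$ satisfies \eqref{DR} with $\xi=1$ and $L\equiv1$. Put $m_0:=\tanh\e$, so that $v(\beta,m_0)=1+\beta m_0$. Let $\gamma:=r_k\wedge\inf\{t\ge p_k:Y_t=U_t\}$. On $[p_k,\gamma]$ both $\Lambda$ and $J$ are constant. By \eqref{tr}, $M=u(b,Y)$ is a bounded supermartingale there.

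Either $Y_\gamma=2+b_\gamma$, or $b_\gamma=0$ and $Y_\gamma\ge1$. In both cases $M_\gamma\ge m_0$. Hence $M_{p_k}\ge m_0$, which gives $Y_{p_k}\ge m_02^k\1_{A_k}$ for all $k$. So $Y$ is not of class (D). \qed

\subsection{Proof of Theorem \ref{stab}}

{\bf(1) (upper bound)}
Let $\nu\in\cT$. By \eqref{mart}, $Y_\nu\le\cE_{\nu,\tau^*_\nu}[Y^+_{\tau^*_\nu}]$, and $\E Y^+_{\tau^*_\nu}\le\|L^+\|_D+\E|\xi|\le\varrho$. Together with \eqref{apr} and the symmetric bound, this gives $\|Y\|_D\le C$. Likewise $\|Y'\|_D\le C$.

Let $\theta:=\inf\{t\ge\nu:Y_t=L_t\text{ or }Y'_t=U'_t\}\wedge T$. By \eqref{mart} for the two triples,
\[
Y_\nu-Y'_\nu\le\cE_{\nu,\theta}[Y_\theta]-\cE_{\nu,\theta}[Y'_\theta].
\]
Moreover $(Y_\theta-Y'_\theta)^+\le|\xi-\xi'|+|L_\theta-L'_\theta|+|U_\theta-U'_\theta|$, and the right side has expectation at most $\delta$. Proposition \ref{est} gives $\E(Y_\nu-Y'_\nu)^+\le Cw(\delta)$. Exchanging the two triples completes the proof of part (1).

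\smallskip\noindent{\bf(2) (optimality)}
Put $E^n_t:=\exp(nB^1_t-n^2t/2)$ and
\[
h_t:=\sum_{n\ge1}n^{-2}E^n_t,\qquad g(t,y,z):=\kappa\min\{|z|,h_t^\alpha\}.
\]
This generator satisfies (H) and vanishes at $z=0$. Set
\[
\ell:=\sqrt{\frac{2\ln(1/\delta)}{(1-\alpha)T}},\qquad c_1:=\frac{\kappa T+3}{(1-\alpha)T},\qquad c_2:=\E\exp\Big(2\kappa\max_{t\le T}B^1_t\Big)\ge1 .
\]
Let $\delta$ be so small that $n:=\lfloor\ell-c_1\rfloor\ge1$, and put $y_0:=\delta e^{\kappa nT}/c_2$. From $\ell^2\ge n^2+2nc_1$ we get $\ln(1/\delta)\ge(1-\alpha)n^2T/2+(\kappa T+3)n$. Hence
\begin{equation}\label{y0}
y_0\le n^{-3}e^{-(1-\alpha)n^2T/2}.
\end{equation}

Define
\[
\tau:=\inf\{t:E^n_t\ge e^{n^2T/2}\}\wedge T,\qquad Y_t:=y_0\,e^{-\kappa n(t\wedge\tau)}E^n_{t\wedge\tau},\qquad\xi:=Y_T .
\]
Then $dY=-\kappa|Z|\,dt+Z\,dB$ with $Z=(nY\1_{[0,\tau]},0,\dots,0)$. By \eqref{y0}, on $[0,\tau]$,
\[
|Z_t|\le ny_0E^n_t\le n^{-2}(E^n_t)^\alpha\le h_t^\alpha .
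\]
Thus $g(t,Y_t,Z_t)=\kappa|Z_t|$ on $[0,T]$. Take $L\equiv-1$ and $U\equiv1+y_0e^{n^2T/2}$. Then $(Y,Z,0,0)$ is the solution for $(\xi,L,U)$, and $Y'=0$ is the solution for $(0,L,U)$.

Under $d\P^*:=E^n_T\,d\P$, the process $B^*_t:=B^1_t-nt$ is a Brownian motion, and $\ln E^n_t=nB^*_t+n^2t/2$. On $\{\tau<T\}$ this gives $n(T-\tau)=2B^*_\tau$. So $n(T-\tau)\le2\max_{t\le T}B^*_t$ everywhere, and
\[
\E|\xi|=y_0\,\E^*[e^{-\kappa n\tau}]\le y_0e^{-\kappa nT}c_2=\delta .
\]
Finally $w(\delta)=\delta e^{\kappa T\ell}$, so $Y_0-Y'_0=y_0\ge c_2^{-1}e^{-\kappa T(c_1+1)}\,w(\delta)$. \qed

\appendix
\section{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{mono}]
{\bf(1)} Let $r_j:=X_0+j$, and take $c_j$ from (Q). Choose $l_j$ with $\P(\int_0^Ta_t(r_j,c_j)\,dt\ge l_j)\le2^{-j}$, and put
\[
\rho'_j:=\inf\Big\{t:X_t\ge r_j\ \text{ or }\int_0^ta_s(r_j,c_j)\,ds\ge l_j\Big\}\wedge T .
\]
The stopping times $\rho_j:=\inf_{i\ge j}\rho'_i$ reduce $X$. They form a stationary sequence by the Borel--Cantelli lemma.

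{\bf(2)} On $[\nu,\tau\wedge\rho]$, It\^o's formula gives
\begin{equation}\label{ito}
d\Phi_t(Y_t)\ge4c^2\Phi_t(Y_t)|Z_t|^2dt+4c\,\Phi_t(Y_t)Z_t\,dB_t .
\end{equation}
Since $\Phi_t(Y_t)$ is bounded there, the claim follows.

{\bf(3)} We follow \cite{Kob}. By symmetry we may assume that $Y^n$ increases to $Y$. By part (1) we may assume that $\tau$ reduces $X$, with constants $r,c$. Write $a:=a(r,c)$. All integrals below are over $[0,\tau]$ with respect to $dt$. By \eqref{ito}, $(Z^n)$ is bounded in $L^2(dt\otimes d\P)$. Passing to a subsequence, let $Z^n\to Z$ weakly.

Let $\psi$ solve $\frac12\psi''=1+8c\psi'$ with $\psi(0)=\psi'(0)=0$. Then $\psi,\psi'\ge0$ on $[0,\infty)$. For $n\ge m$ we have
\[
|g(t,Y^n,Z^n)-g(t,Y^m,Z^m)|\le2a+3c|Z^n-Z^m|^2+5c|Z^m-Z|^2+5c|Z|^2 .
\]
It\^o's formula for $\psi(\Delta)$, where $\Delta:=Y^n-Y^m\in[0,2r]$, therefore yields
\[
\E\int\big(1+5c\psi'(\Delta)\big)|Z^n-Z^m|^2\le\E\psi(\Delta_\tau)+\E\int\psi'(\Delta)\big(2a+5c|Z^m-Z|^2+5c|Z|^2\big).
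\]
Let $n\to\infty$, using weak lower semicontinuity on the left and dominated convergence on the right. After cancelling the common term,
\[
\E\int|Z-Z^m|^2\le\E\psi(Y_\tau-Y^m_\tau)+\E\int\psi'(Y-Y^m)\big(2a+5c|Z|^2\big).
\]
The right side tends to $0$ as $m\to\infty$, so $Z^m\to Z$ in $L^2$. By the continuity of $g$ and Vitali's theorem, $g(\cdot,Y^m,Z^m)\to g(\cdot,Y,Z)$ in $L^1$. Hence every term of the equation for $Y^m$ converges uniformly in probability. The limit $Y$ is therefore continuous and solves the equation.
\end{proof}

\end{document}
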